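\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\renewcommand\S{{\mathcal S}}
\newcommand\Cat{\mathrm{Cat}}

\title{Clusters, convex order and extremal\\ consecutive patterns in permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among the consecutive patterns of length $m$, the pattern $12\dots m$ is known to be asymptotically the easiest to avoid, and $12\dots(m-2)m(m-1)$ the hardest. We prove that these two patterns are extremal for the whole distribution of the number of occurrences, and for permutations of every length $n$. For any convex function of the number of occurrences, the average over $\S_n$ is largest for the first pattern and smallest for the second. In particular, the inequalities conjectured by Elizalde and Noy and by Nakamura, and proved by Elizalde for large $n$, hold for all $n$.
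\end{abstract}

\section{Introduction}

In this paper we compare the numbers of occurrences of different consecutive patterns in a random permutation. All patterns of length $m$ occur equally often on average. Occurrences of the monotone pattern $12\dots m$ tend to come in bunches, so one expects their number to be the most spread out.

Earlier comparisons concern the probability that there is no occurrence at all. Elizalde and Noy~\cite{EN03} conjectured that, for large $n$, no pattern of length $m$ is avoided by more permutations of length $n$ than the monotone one. They proved this for non-overlapping patterns in \cite[Theorem~6.8]{EN12}. Elizalde~\cite{Eli} proved the full conjecture, as well as Nakamura's conjecture~\cite{Nak} that $12\dots(m-2)m(m-1)$ is asymptotically the least avoided pattern. Perarnau~\cite{Per} gave a probabilistic proof of the first of these for $m\ge5$. All these proofs compare growth constants, so they apply only when $n$ is large. Comparisons for every $n$ were obtained in~\cite{EN03}, by injections, for the pairs $123$, $132$ and $1342$, $1243$.

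Our result (Theorem~\ref{thm:main}) strengthens Elizalde's in two ways. It holds for every $n$, and it compares the entire distributions in the convex order. Avoidance corresponds to one convex function. Other choices show that the same two patterns are extremal for the variance, for all moments and factorial moments, and for the moment generating function.

Like~\cite{EN12,Eli}, we start from the cluster method. The new step is to compare cluster generating functions coefficient by coefficient, after multiplying them by the generating function of the extremal pattern. This multiplication allows us to exchange long clusters for short ones at a controlled cost.

The rest of this section contains the statement of the theorem and some general tools. Section~\ref{sec:mon} reduces the upper bound to estimates on clusters, which are proved in Sections~\ref{sec:long} and~\ref{sec:short}. The lower bound is proved in Section~\ref{sec:low}, and Section~\ref{sec:open} lists open problems. The numerical inequalities that appear are evaluations of explicit formulas and can be checked by hand.

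\subsection{Consecutive patterns}

Fix $m\ge3$ and $\sigma\in\S_m$. An occurrence of $\sigma$ in a sequence of distinct numbers consists of $m$ adjacent entries ordered like $\sigma$. Let $c_\sigma(\pi)$ be the number of occurrences in $\pi$, and let $\alpha_n(\sigma)$ count the $\pi\in\S_n$ with $c_\sigma(\pi)=0$. We write
$$\iota=12\dots m,\qquad \tau=12\dots(m-2)m(m-1).$$
The overlap set $O_\sigma$ consists of the $\ell\in\{1,\dots,m-1\}$ such that $\sigma_1\dots\sigma_{m-\ell}$ and $\sigma_{\ell+1}\dots\sigma_m$ are in the same relative order. It always contains $m-1$, and it contains $1$ only if $\sigma$ is monotone. The pattern is \emph{non-overlapping} if $O_\sigma=\{m-1\}$. A real function $\varphi$ on $\{0,1,2,\dots\}$ is \emph{convex} if $\varphi(i+2)-2\varphi(i+1)+\varphi(i)\ge0$ for all $i$.

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $\sigma\in\S_m$. For every $n$ and every convex function $\varphi$,
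\begin{equation}\label{eq:main}
\sum_{\pi\in\S_n}\varphi(c_\tau(\pi))\le\sum_{\pi\in\S_n}\varphi(c_\sigma(\pi))\le\sum_{\pi\in\S_n}\varphi(c_\iota(\pi)).
\end{equation}
In particular, $\alpha_n(\tau)\le\alpha_n(\sigma)\le\alpha_n(\iota)$ for every $n$. Moreover:
\begin{enumerate}
\item $\alpha_n(\sigma)<\alpha_n(\iota)$ for all $n\ge m+1$, unless $\sigma$ is monotone;
\item $\alpha_n(\tau)<\alpha_n(\sigma)$ for all $n\ge 2m-1$, unless $\sigma$ is non-overlapping and $\{\sigma_1,\sigma_m\}$ is $\{1,m-1\}$ or $\{2,m\}$. In that case $c_\sigma$ and $c_\tau$ have the same distribution.
\end{enumerate}
\end{theorem}

We model a random permutation by a sequence of independent uniform variables in $[0,1]$. The generating function of a class of sequences, with $u$ marking a statistic, is the series in which the coefficient of $u^iz^n$ is the probability that a random sequence of length $n$ is in the class and has statistic $i$. For all sequences and the statistic $c_\sigma$, we get
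$$P_\sigma=\sum_{n\ge0}\sum_{\pi\in\S_n}u^{c_\sigma(\pi)}\frac{z^n}{n!}.$$

\subsection{The cluster method}

A \emph{$k$-cluster} with \emph{gaps} $\ell_1,\dots,\ell_{k-1}\in O_\sigma$ is a permutation of length $n=m+\ell_1+\dots+\ell_{k-1}$ with marked occurrences of $\sigma$ starting at positions $1,\,1+\ell_1,\,1+\ell_1+\ell_2,\dots$. Let $p(\ell_1,\dots,\ell_{k-1})$ be the number of these clusters divided by $n!$. This is the probability of having occurrences at those positions. As in~\cite{Eli}, put
$$s_k=s_k^\sigma(z)=\sum_{\ell_1,\dots,\ell_{k-1}\in O_\sigma}p(\ell_1,\dots,\ell_{k-1})\,z^{m+\ell_1+\dots+\ell_{k-1}}.$$
Reversing or complementing $\sigma$ does not change $O_\sigma$, $P_\sigma$ or $s_k$.

\begin{theorem}[Goulden and Jackson \cite{GJ}; see {\cite[Theorem 1.1]{EN12}}]\label{thm:GJ}
For every pattern $\sigma$,
$$1/P_\sigma=1-z-\sum_{k\ge1}(u-1)^ks_k.$$
\end{theorem}

For power series, $f\le g$ means that all coefficients of $g-f$ are nonnegative. Define
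$$H_\sigma=\sum_{k\ge2}(u-1)^{k-2}s_k,\qquad G_k=G^\sigma_k=\sum_{i\ge k}(u-1)^{i-k}s_i\,P_\sigma,\qquad q(z)=\sum_{\ell\in O_\sigma}\frac{z^\ell}{\ell!}.$$

\begin{lemma}\label{lem:red}
Let $\sigma,\sigma'\in\S_m$, and suppose that $(H_{\sigma'}-H_\sigma)P_\sigma P_{\sigma'}\ge\delta z^NP_\sigma P_{\sigma'}$ with $\delta>0$. Then $\sum_{\S_n}\varphi(c_\sigma(\pi))\le\sum_{\S_n}\varphi(c_{\sigma'}(\pi))$ for all $n$ and all convex $\varphi$, and $\alpha_n(\sigma)<\alpha_n(\sigma')$ for $n\ge N$.
\end{lemma}

\begin{proof}
Write $(H_{\sigma'}-H_\sigma)P_\sigma P_{\sigma'}=\sum d_{n,i}u^iz^n/n!$. Both patterns have $s_1=z^m/m!$, so by Theorem~\ref{thm:GJ} this series equals $(P_{\sigma'}-P_\sigma)/(u-1)^2$. Hence the difference of the two sums is
$$\sum_i d_{n,i}\,\bigl(\varphi(i+2)-2\varphi(i+1)+\varphi(i)\bigr)\ge0.$$
The indicator function of $0$ is convex and gives $\alpha_n(\sigma')-\alpha_n(\sigma)=d_{n,0}$, which is positive for $n\ge N$.
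\end{proof}

The bound involving $q(z)$ in the next lemma is a version of the inequality $s_{k+1}\le q(z)s_k$ from \cite[Section~2]{Eli}.

\begin{lemma}\label{lem:G}
The series $G_k$ is the sum, over all $(\ell_1,\dots,\ell_{k-1})\in O_\sigma^{k-1}$, of the generating function of sequences that begin with $k$ occurrences with these gaps, where $u$ marks the occurrences starting after the start of the $k$th one. Furthermore,
\begin{gather}
0\le G_{k+1}\le q(z)G_k,\qquad G_k+G_{k+1}=s_kP_\sigma+uG_{k+1},\label{eq:G}\\
H_\sigma P_\sigma=G_2\le\sum_{k\ge2}u^{k-2}s_k\,P_\sigma.\label{eq:Gup}
\end{gather}
\end{lemma}

\begin{proof}
In the generating function described, write $u=1+(u-1)$. This selects a subset of the later occurrences, each with weight $u-1$. The prescribed occurrences, together with the selected ones linked to them by overlaps, form an $i$-cluster with $i\ge k$. The entries after this cluster are independent of it and contribute $P_\sigma$. This proves the first claim, and hence $G_k\ge0$.

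If the first gap is $\ell$, the first $\ell$ entries must be in a prescribed order. This event has probability $1/\ell!$ and is independent of the other entries, so deleting these $\ell$ entries gives $G_{k+1}\le q(z)G_k$. The identity in~\eqref{eq:G} follows from the definition. It implies $G_k\le s_kP_\sigma+uG_{k+1}$, and iterating gives~\eqref{eq:Gup}.
\end{proof}

\subsection{Inequalities between generating functions}

Given a series $P\ge0$, we write $f\preceq g$ (relative to $P$) if $fP\le gP$. Such relations can be added, and they can be multiplied by series with nonnegative coefficients. All our infinite sums converge formally in $z$. The following induction is of the kind used to prove the local lemma, which was applied to consecutive patterns in~\cite{Per}.

\begin{lemma}\label{lem:abs}
Suppose that $z-\kappa z^r\preceq1$, where $r\ge2$ and $\kappa\ge0$. If $C>1$ and $\kappa C^{r-1}\le1-1/C$, then $z\preceq C$.
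\end{lemma}

\begin{proof}
Fix $i$, and let $a_n$ be the coefficient of $u^iz^n$ in $P$, with $a_n=0$ for $n<0$. If $a_{j-1}\le Ca_j$ for all $j<n$, then $a_n\ge a_{n-1}-\kappa a_{n-r}\ge(1-\kappa C^{r-1})a_{n-1}\ge a_{n-1}/C$.
\end{proof}

\section{The monotone pattern}\label{sec:mon}

In Sections~\ref{sec:mon}--\ref{sec:short}, the relation $\preceq$ is relative to $P=P_\iota$, and $\sigma$ is not monotone. We put $e_r=z^r/r!$ and
$$C=\tfrac32\quad(m=3),\qquad C=\tfrac{20}{19}\quad(m=4),\qquad C=1+\tfrac{1.2}{m!}\quad(m\ge5).$$
For $m\ge5$ we have $C\le1.01$ and $C^m\le \exp(1.2/(m-1)!)<1.2$. Together with a direct check for $m=4$, this gives
\begin{equation}\label{eq:C}
C^{m-1}/m!\le1-1/C\qquad(m\ge4).
\end{equation}
We say that $\sigma$ is \emph{dominated} if
$$\tfrac1{200}\,e_{m+1}+\sum_{k\ge2}u^{k-2}s_k^\sigma\preceq H_\iota.$$

\begin{theorem}\label{thm:dom}
Every non-monotone pattern is dominated.
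\end{theorem}

By~\eqref{eq:Gup}, a dominated pattern satisfies $(H_\iota-H_\sigma)P_\sigma P_\iota\ge\frac1{200}e_{m+1}P_\sigma P_\iota$. Thus Theorem~\ref{thm:dom} and Lemma~\ref{lem:red} give the second inequality in~\eqref{eq:main} and part~1 of Theorem~\ref{thm:main}. Theorem~\ref{thm:dom} is the union of Propositions~\ref{prop:alt}, \ref{prop:ten}, \ref{prop:nine}, \ref{prop:four} and~\ref{prop:three}.

\subsection{Increasing runs}

\begin{proposition}\label{prop:runs}
For $m\ge3$ we have $z\preceq C$ and
\begin{equation}\label{eq:H}
H_\iota\succeq\sum_{r>m}u^{r-m-1}\bigl(e_r-(r-m)e_{r+m-1}\bigr).
\end{equation}
For $m\ge4$, with $\gamma_j=0.995-2C/(m+j)$, we also have
\begin{gather}
H_\iota\succeq0.995\sum_{k\ge2}u^{k-2}e_{m+k-1},\label{eq:H2}\\
1\succeq \frac zC+\sum_{j\ge2}\gamma_j\,u^je_{m+j-1}.\label{eq:rel}
\end{gather}
\end{proposition}

\begin{proof}
For $r\ge1$, let $V_r$ be the generating function of sequences whose first increasing run has length exactly $r$, with $u$ marking the occurrences of $\iota$ after that run. Put $E_r=V_r+\dots+V_{r+m-2}$. The series $e_rP$ counts sequences whose first $r$ entries increase, with $u$ marking the occurrences that start after position $r$. Classifying sequences by their first run, and using Lemma~\ref{lem:G} for $G_2^\iota$, we obtain
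\begin{align}
P&=1+\sum_{r\ge1}u^{\max(r-m+1,0)}V_r,\label{eq:r1}\\
e_rP&=E_r+\sum_{i\ge0}u^iV_{r+m-1+i},\label{eq:r2}\\
H_\iota P&=\sum_{\ell=1}^{m-1}\sum_{r\ge m+\ell}u^{r-m-\ell}V_r=\sum_{r>m}u^{r-m-1}E_r.\label{eq:r3}
\end{align}
In particular $V_r\le E_r\le e_rP$. Subtracting the case $r=1$ of~\eqref{eq:r2} from~\eqref{eq:r1} gives
\begin{equation}\label{eq:r4}
P=1+zP-V_m+\sum_{r\ge m}u^{r-m+1}(V_r-V_{r+1}).
\end{equation}

We claim that $V_r\ge V_{r+1}$ for $r\ge3$. Take a random sequence $\eta$ of given length, conditioned on its descent set, which determines $c_\iota(\eta)$. If $\eta$ begins with an ascent, then $\eta_1$ is uniform in $(0,\eta_2)$ given the other entries, so a new uniform entry exceeds $\eta_1$ with probability at least $1/2$. If $\eta$ does not begin with an ascent, an entry placed just before $\eta$ cannot start an occurrence. Now place $\xi_1,\dots,\xi_{r+1}$ before $\eta$. In both cases, the probability that $\xi_1<\dots<\xi_r>\xi_{r+1}$ and no occurrence starts at $\xi_{r+1}$ is at least
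$$\frac1{2\,r!}-\frac1{(r+1)!}\ge\frac1{(r+1)!}.$$
Hence $V_r\ge e_{r+1}P\ge V_{r+1}$, as claimed.

It follows from~\eqref{eq:r4} that $P\ge zP-e_mP$. For $m\ge4$, Lemma~\ref{lem:abs} and~\eqref{eq:C} give $z\preceq C$. For $m=3$, place two entries $\xi_1,\xi_2$ before $\eta$. No occurrence is created if $\eta$ begins with an ascent and $\xi_2>\eta_1$, or if $\eta$ does not begin with an ascent and $\xi_1>\xi_2$. Thus $z^2\preceq2$, and so $1\succeq z-z^3/6\succeq2z/3$.

By~\eqref{eq:r2} and~\eqref{eq:r3},
$$\sum_{r>m}u^{r-m-1}e_rP=H_\iota P+\sum_{r>m}(r-m)u^{r-m-1}V_{r+m-1},$$
which proves~\eqref{eq:H}. For $m\ge4$,
$$(r-m)e_{r+m-1}\preceq\frac{(r-4)\,C^3}{(r+1)(r+2)(r+3)}\,e_r\le\frac{C^3}{240}\,e_r\le\frac{e_r}{200},$$
since the fraction is largest at $r=7$. This proves~\eqref{eq:H2}.

Finally, $V_r-V_{r+1}\ge E_r-E_{r+1}-V_{r+1}\ge E_r-2e_{r+1}P$. Use this for $r>m$ in~\eqref{eq:r4}, drop the term $r=m$, and apply~\eqref{eq:r3}. We get
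$$1\succeq z-e_m+u^2H_\iota-2\sum_{j\ge2}u^je_{m+j}.$$
Now~\eqref{eq:rel} follows from~\eqref{eq:H2}, from $e_{m+j}\preceq\frac C{m+j}e_{m+j-1}$, and from $z-e_m\succeq z/C$, which holds by~\eqref{eq:C}.
\end{proof}

\subsection{A criterion for domination}

In view of~\eqref{eq:H2}, one would like to have $s_k\preceq0.99\,e_{m+k-1}$ for each $k$. However, cluster probabilities may decay only exponentially, as shown for $2413$ in \cite[Section~6.1]{EN12}. We therefore use~\eqref{eq:rel} to replace all the large values of $k$ by finitely many. Put
$$b_k=\frac{s_k(C)}{C^{m+k-1}}=\sum_{\ell_1,\dots,\ell_{k-1}}p(\ell_1,\dots,\ell_{k-1})\prod_iC^{\ell_i-1}.$$
Given $U>0$, we write
$$x_k=\frac{U^k}{(m+k-1)!},\qquad F_k=m!\,b_k\,U^{k-1}.$$
The sequence $x_k$ is log-concave, so its minimum on an interval is attained at an endpoint.

We first record some bounds for special clusters. For two occurrences, bounds as in part~(a) appear in~\cite{Eli,Per}. A \emph{block} is a cluster with no gap equal to $m-1$.

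\begin{lemma}\label{lem:count}
Let $m\ge4$.
\begin{enumerate}
\item[(a)] There are at most $\binom{2L}L$ clusters with a given sequence of gaps of sum $L\le m$.
\item[(b)] If $2\in O_\sigma$, then all gaps in a block are even, and there are at most $\binom{2i}i$ blocks with a given sequence of gaps of sum $2i$.
\item[(c)] If $m\ge5$, then $s_2\preceq0.99\,e_{m+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first and last occurrences decide every comparison, except those between one of the first $L$ entries and one of the last $L$ entries. So the cluster is determined by a shuffle of two chains of size $L$.

(b) The word of ascents and descents of $\sigma$ has period $2$ and is not constant, so it alternates. Hence every overlap $\ell\le m-2$ is even. Since $2\in O_\sigma$, the comparison between $\sigma_j$ and $\sigma_{j+2}$ depends only on the parity of $j$. Any three adjacent entries of a block lie in one marked occurrence. Therefore the block alternates, its peaks form a monotone sequence, and so do its valleys (end entries included).

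If these two sequences go in opposite directions, the largest valley is adjacent to the smallest peak, and the order is determined. Otherwise, after a reversal, both increase. Then a valley is smaller than every peak to its right. The comparison of a valley with a peak to its left is decided if the valley is in the first occurrence or the peak is in the last one. It remains to shuffle the last $i$ valleys with the first $i$ peaks.

(c) We have $s_2\preceq b_2z^{m+1}$. By (a) and (b),
$$(m+1)!\,b_2\le\frac{2C}{m+2}+\sum_{\ell\ge3}\binom{2\ell}{\ell}\frac{C^{\ell-1}(m+1)!}{(m+\ell)!}\le0.289+\frac{0.365}{1-0.45}<0.99,$$
because successive terms of the sum have ratio less than $4C/9$.
\end{proof}

\begin{proposition}\label{prop:crit}
Let $h=2$ if $m=4$, and $h=3$ if $m\ge5$. Let $d\in\{2,3\}$ with $d\le\min O_\sigma$, and suppose that $b_kU^k\le S$ for all $k\ge h$. Let $J$ be a finite set of integers $j\ge(m-1)/(d-1)$, and choose numbers
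\begin{equation}\label{eq:w}
0<w_j\le\bigl((d-1)j-m+2\bigr)\,\gamma_j\,C^{m-1}x_j\qquad(j\in J).
\end{equation}
Put $W=\sum_jw_j$ and $W_i=\sum_{j>i}w_j$. If $W>1$ and
\begin{equation}\label{eq:crit}
\frac{S\,W_i}{0.99\,(W-1)}\le x_{h+i}\qquad(0\le i<\max J),
\end{equation}
then $\sigma$ is dominated.
\end{proposition}

\begin{proof}
Let $y=z/C$, so that $y^a\preceq y^{a'}$ whenever $a\ge a'$, and let $v=Cuy^d/U$. By~\eqref{eq:rel},
$$1\succeq\frac1{1-y}\sum_{j\in J}\gamma_ju^je_{m+j-1}.$$
In the $j$th term use $1/(1-y)\succeq(a+1)y^a$ with $a=(d-1)j-m+1\ge0$. By~\eqref{eq:w}, this gives $1\succeq\sum_jw_jv^j$. Consequently
\begin{equation}\label{eq:fold}
\frac{W-1}{1-v}\preceq\frac{W-\sum_jw_jv^j}{1-v}=\sum_{0\le i<\max J}W_i\,v^i.
\end{equation}
Let $Z=C^{m-1}y^{m-d}$. A $k$-cluster has length at least $m+d(k-1)$, so $u^ks_k\preceq Z\,b_kU^kv^k$. Also $Zx_kv^k\preceq u^ke_{m+k-1}$. By~\eqref{eq:fold} and~\eqref{eq:crit},
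$$\sum_{k\ge h}u^ks_k\preceq\frac{ZSv^h}{1-v}\preceq0.99\,Z\sum_{k\ge h}x_kv^k\preceq0.99\sum_{k\ge h}u^ke_{m+k-1}.$$
If $h=3$, Lemma~\ref{lem:count}(c) supplies the term $k=2$. Divide by $u^2$ and compare with~\eqref{eq:H2}.
\end{proof}

\begin{corollary}\label{cor:crit}
The pattern $\sigma$ is dominated in each of the following cases:
\begin{enumerate}
\item[(a)] $m\ge5$, $U=1.2\,m^{3/2}$, and $F_k\le m-2$ for $k\ge3$;
\item[(b)] $m=4$, $U=6.65$, and $b_kU^k\le0.22$ for $k\ge2$;
\item[(c)] $m=5$, $2\notin O_\sigma$, $U=9.3$, and $F_k\le1$ for $k\ge3$;
\item[(d)] $m=6$, $2\notin O_\sigma$, $U=12.5$, and $F_k\le1.37$ for $k\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $n=m-1\ge4$. From $N!\le e\sqrt N(N/e)^N$ and $1.07^n\ge1+0.07n\ge\sqrt n/2$, we get
$$x_{2m-2}=\frac{(1.44\,m^3)^n}{(3n)!}\ge\frac{1.07^n(1+1/n)^{3n}}{e\sqrt{3n}}\ge\frac{14\cdot1.07^n}{4.71\sqrt n}>1.$$
Since $m\gamma_{2m-2}>4$, we may take $d=2$, $J=\{2m-2\}$ and $W=4$. We have $x_{2m}\ge U^2/(3m)^2\ge0.8$, while $x_3$ decreases with $m$ and is below $0.48$ for $m=5$. So $x_k\ge x_3$ for $3\le k\le2m$. With $S=(m-2)U/m!$, condition~\eqref{eq:crit} reduces to
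$$(m-2)(m+1)(m+2)\le1.0692\,m^3.$$
This holds because $m^2-4m\le m^3/16$.

(b) Take $d=2$, $S=0.22$ and $(w_3,\dots,w_6)=(0.33,0.66,0.85,0.87)$, which satisfy~\eqref{eq:w}. The two sides of~\eqref{eq:crit} compare as follows.
$$\begin{array}{c|cccccc}
i&0&1&2&3&4&5\\\hline
\text{left side at most}&0.353&0.353&0.353&0.310&0.224&0.114\\
\text{right side at least}&0.368&0.408&0.388&0.322&0.238&0.158
\end{array}$$

(c) Take $d=3$, $S=0.0775$ and $(w_3,\dots,w_6)=(0.36,0.74,1.1,1.3)$. The left side of~\eqref{eq:crit} is at most $0.110$, and $\min(x_3,x_8)>0.116$.

(d) Take $d=3$, $S=0.024$ and $(w_6,w_7,w_8)=(0.6,0.8,0.9)$. The left side of~\eqref{eq:crit} is at most $0.043$, and $\min(x_3,x_{10})>0.048$.
\end{proof}

\section{Bounds on clusters}\label{sec:long}

Give a gap $\ell$ the \emph{weight} $UC^{\ell-1}$, and give a sequence of gaps the product of the weights. Then $F_k$ is the weighted sum of $m!\,p(\ell_1,\dots,\ell_{k-1})$. We will cut an initial piece off each cluster, and obtain inequalities with nonnegative terms of the form
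\begin{equation}\label{eq:ren}
F_k\le Y_k+\sum_{j=1}^{k-1}X_jF_{k-j}.
\end{equation}
Write $X=\sum_jX_j$ and $Y=\sum_kY_k$. If $X\le1$, induction gives $F_k\le Y_1+\dots+Y_k\le Y$.

\subsection{Patterns with $2\in O_\sigma$}

\begin{lemma}\label{lem:cond}
Consider a set of $N$ permutations of length $n$. Given the value of its last entry, a random sequence of length $n$ is ordered like one of them with probability at most $N/(n-1)!$. This bound can be multiplied by $1/2$ if in each permutation the last entry has at least one entry above it and one below it. It can be multiplied by $3/8$ if there are always at least two on each side.
\end{lemma}

\begin{proof}
If the last entry has value $\xi$, a permutation with $a$ entries below it and $a'$ above it has probability $\xi^a(1-\xi)^{a'}/(a!\,a'!)$. Let $M(a,a')=\max_\xi\binom{a+a'}a\xi^a(1-\xi)^{a'}\le1$. This is symmetric in $a$ and $a'$, and for $a,a'\ge1$,
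$$\frac{M(a,a'+1)}{M(a,a')}=\frac{(1+1/a')^{a'}}{(1+1/(a+a'))^{a+a'}}\le1.$$
Finally, $M(1,1)=1/2$ and $M(2,2)=3/8$.
\end{proof}

\begin{proposition}\label{prop:alt}
If $m\ge5$ and $2\in O_\sigma$, then $\sigma$ is dominated.
\end{proposition}

\begin{proof}
Let $U=1.2\,m^{3/2}$. For $i\ge1$, the sequences of even gaps with sum $2i$ have total weight at most $CU(C^2+CU)^{i-1}\le Q^i$, where $Q=C^2+CU$. For $m=5$, all gaps in a block equal $2$, and we take $Q=CU$ instead. Put
$$t_i=\binom{2i}i\frac{Q^i\,m!}{(m+2i)!},\qquad\text{so that}\qquad t_0=1,\quad\frac{t_{i+1}}{t_i}=\frac{2(2i+1)\,Q}{(i+1)(m+2i+1)(m+2i+2)}.$$
A cluster is either a block, or a block that shares its last entry with a shorter cluster following it. Condition on that shorter cluster. Lemmas~\ref{lem:count}(b) and~\ref{lem:cond} give~\eqref{eq:ren} with
$$Y\le\sum_it_i,\qquad X\le\frac{UC^{m-2}}{m!}\sum_i(m+2i)\,t_i.$$

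Suppose that $m\ge6$. Then $Q\le1.3\,m^{3/2}$ and $C^{m-2}\le1.01$. The function $m^{3/2}/(m+c)^2$ has maximum $3\sqrt3/(16\sqrt c)$, at $m=3c$. Taking $c=2i+1$, we get $t_{i+1}/t_i\le0.845\sqrt{2i+1}/(i+1)$. Thus $t_1\le0.85$, and $t_i\le0.63^{i-1}$ for $i\ge2$. Hence $\sum t_i\le3.6$ and $\sum it_i\le7.2$. So $Y\le m-2$ and
$$X\le1.212\,m^{3/2}(3.6\,m+14.4)/m!<0.9,$$
the middle expression being largest at $m=6$.

Suppose that $m=5$. The entries $\sigma_1,\sigma_3,\sigma_5$ are monotone, and they are all valleys or all peaks. So one of $\sigma_1,\sigma_5$ is different from $1$ and $5$, and by reversal we may assume that it is $\sigma_5$. By Lemma~\ref{lem:cond}, the bound on $X$ can be halved. Here $Q\le13.56$, so $t_1\le0.65$ and $t_i\le0.37\cdot0.42^{i-2}$ for $i\ge2$. Thus $Y\le2.3$ and $\sum(5+2i)t_i\le16.3$, which gives $X\le13.83\cdot16.3/240<1$.

In both cases Corollary~\ref{cor:crit}(a) applies.
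\end{proof}

\subsection{Long patterns with $2\notin O_\sigma$}

\begin{proposition}\label{prop:ten}
If $m\ge10$ and $2\notin O_\sigma$, then $\sigma$ is dominated.
\end{proposition}

\begin{proof}
Let $U=1.2\,m^{3/2}$. Every gap is at least $3$ and has weight at most $R=1.001\,U$. Let $\nu_L$ be the sum of $R^{\text{number of parts}}$ over the compositions of $L$ into parts of size at least $3$. Thus $\nu_0=1$, and $\nu_L=R\sum_{i\le L-3}\nu_i$ for $L\ge1$. The number $\beta=1.2\sqrt m$ satisfies $\beta^3-\beta^2\ge1.27\,m^{3/2}\ge R$, so $\nu_L\le\beta^L$ by induction.

Let $\mu=10$ if $m\le12$, and $\mu=m$ otherwise. Read the gaps of a cluster from the left until their sum $L$ is at least $\mu-2$, and cut off the first $L$ entries. What remains is a cluster. The first $\min(L,\mu)$ removed entries lie in the first occurrence. Any other removed entries lie in the last marked occurrence starting before the cut, since it starts at position at most $\mu-2$. So the removed entries satisfy order conditions, independent of the remaining entries, of probability $1/L!$ if $L\le\mu$ and $1/(\mu!\,(L-\mu)!)$ if $L\ge\mu$.

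The gap sequences that can be read in this way with sum $L$ have total weight at most $\nu_L$. Their total weight is also at most $R\sum_{i\le\mu-3}\nu_i=\nu_\mu$. For clusters whose gaps add up to less than $\mu-2$, we use Lemma~\ref{lem:count}(a). This gives~\eqref{eq:ren} with
$$X\le\frac{\nu_{\mu-2}}{(\mu-2)!}+\frac{\nu_{\mu-1}}{(\mu-1)!}+\frac{e\,\nu_\mu}{\mu!},\qquad Y\le\sum_{L=0}^{m-3}\binom{2L}L\frac{\beta^L\,m!}{(m+L)!}.$$

For $m\le12$ we have $R\le50$, and
$$\nu_8=R+3R^2,\qquad\nu_9=R+4R^2+R^3,\qquad\nu_{10}=R+5R^2+3R^3.$$
Hence $X\le0.188+0.373+0.291<1$. For $m\ge13$ we have $\beta\le m/3$, so
$$X\le(9+3+e)\frac{(m/3)^m}{m!}\le\frac{15\,(e/3)^m}{\sqrt{2\pi m}}<1.$$

The sum bounding $Y$ has $m-2$ terms, and the first is $1$. The term with index $L\ge1$ is at most the previous one if $4\beta\le m+L+2\beta/L$. This holds because $L+2\beta/L\ge2\sqrt{2\beta}\ge5.5$, and $4.8\sqrt m\le m+5.5$ for $m\ge10$. So $Y\le m-2$, and Corollary~\ref{cor:crit}(a) applies.
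\end{proof}

\subsection{Short patterns with $2\notin O_\sigma$}

Here we use integral operators, a tool brought to consecutive patterns by Ehrenborg, Kitaev and Perry~\cite{EKP}. Let $\Delta\subset[0,1]^m$ be the set of occurrences of $\sigma$, which has volume $1/m!$. Functions in $L^2(\Delta)$ are extended by zero. For $1\le\ell\le m$, define an operator on $L^2(\Delta)$ by
$$(T_\ell f)(\xi_1,\dots,\xi_m)=\int_{[0,1]^\ell}f(\xi_{\ell+1},\dots,\xi_{\ell+m})\,d\xi_{m+1}\cdots d\xi_{m+\ell}.$$
Then $p(\ell_1,\dots,\ell_{k-1})=\langle1,T_{\ell_1}\cdots T_{\ell_{k-1}}1\rangle$, and $T_\ell=0$ if $\ell<m$ and $\ell\notin O_\sigma$.

\begin{lemma}\label{lem:norm}
We have $\|T_m\|=1/m!$, and $\|T_\ell\|\le1/(2\,\ell!)$ for $\ell<m$. If $m\ge6$, then $\|T_3^2\|\le\|T_6\|$.
\end{lemma}

\begin{proof}
The first claim holds because $T_mf$ is the constant $\int f$. The last one holds because $|T_3^2f|\le T_6|f|$ pointwise.

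Let $\ell<m$. Fix the shared entries $\xi_{\ell+1},\dots,\xi_m$. Let $\lambda$ and $\lambda'$ be the volumes of the sets of ways to complete them to an occurrence by adding $\ell$ entries on the left and on the right, respectively. Applying the Cauchy--Schwarz inequality to $\langle g,T_\ell f\rangle$, first in the added entries and then in the shared ones, gives $\|T_\ell\|\le\sup\sqrt{\lambda\lambda'}$.

Suppose that $\lambda\lambda'>0$. The entry $\xi=\xi_{\ell+1}$ has different ranks $\sigma_{\ell+1}$ and $\sigma_1$ in the two occurrences. So the numbers $a$ and $a'$ of added entries below $\xi$ are different. Therefore
$$2\sqrt{\lambda\lambda'}\le\lambda+\lambda'\le\frac{\xi^a(1-\xi)^{\ell-a}}{a!\,(\ell-a)!}+\frac{\xi^{a'}(1-\xi)^{\ell-a'}}{a'!\,(\ell-a')!}\le\frac1{\ell!},$$
by the binomial theorem.
\end{proof}

\begin{proposition}\label{prop:nine}
If $4\le m\le9$ and $2\notin O_\sigma$, then $\sigma$ is dominated.
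\end{proposition}

\begin{proof}
Let $T=A+B$, where $A=C^2T_3$ and $B=\sum_{\ell=4}^{m-1}C^{\ell-1}T_\ell$. Then $F_k\le U^{k-1}\|T^{k-1}\|$.

For $m=4$ and $U=6.65$, we have $U\|T\|\le UC^2/12<0.62$. So $b_kU^k=UF_k/24<0.22$ for $k\ge2$. For $m=5$, we have $\|T\|\le C^2/12+C^3/48<1/9.3$. Parts (b) and (c) of Corollary~\ref{cor:crit} settle these cases.

Now let $m\ge6$. The theorem of Fine and Wilf~\cite{FW} says that a word with coprime periods $a,a'$ and length at least $a+a'-1$ is constant. Every overlap is a period of the word of ascents and descents of $\sigma$, which has length $m-1$. So if $3\in O_\sigma$, then $4\notin O_\sigma$ for $m\ge7$, and $5\notin O_\sigma$ for $m\ge8$. Lemma~\ref{lem:norm} and the inequality $\|T^2\|\le\|A^2\|+2\|A\|\|B\|+\|B\|^2$ give the following upper bounds. Here $U=12.5$ for $m=6$, and $U=1.2\,m^{3/2}$ for $m\ge7$, in which case $C^m\le1.002$.
$$\begin{array}{l|ccccc}
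&\|A\|&\|B\|&\|A^2\|&\|T^2\|&U^2\\\hline
m=6&0.0837&0.0252&0.0014&0.0063&157\\
m=7,\ 3\in O_\sigma&0.084&0.005&0.0007&0.0016&494\\
m=8,9,\ 3\in O_\sigma&0.084&0.001&0.0007&0.0009&1050\\
m=7,8,9,\ 3\notin O_\sigma&0&0.026&0&0.0007&1050
\end{array}$$
In each row $U^2\|T^2\|\le1$, so $F_k\le\max(1,U\|T\|)$. This is at most $1.37$ in the first row and at most $3$ in the others. Apply parts (d) and (a) of Corollary~\ref{cor:crit}.
\end{proof}

\section{The remaining patterns of length $3$ and $4$}\label{sec:short}

\subsection{The patterns $2413$, $2143$, $1423$ and $1324$}

Up to reversal and complementation, these are the non-monotone patterns of length $4$ with $O_\sigma=\{2,3\}$. Let $\Cat_j$ be the $j$th Catalan number. By \cite[Sections~4.1 and~5]{EN12}, the number of blocks with $j$ occurrences is $1$ for $2143$ and $1423$, and $\Cat_j$ for $1324$. For $1324$, a cluster is determined by its blocks.

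For $2413$, a block $\pi$ with $j$ occurrences is defined by
$$\pi_1>\pi_3>\dots>\pi_{2j+1},\qquad\pi_2>\pi_4>\dots>\pi_{2j+2},\qquad\pi_{2i-1}<\pi_{2i+2}\quad(1\le i\le j).$$
Removing the maximum $\pi_2$ and the minimum $\pi_{2j+1}$ leaves a $2\times j$ grid, so again there are $\Cat_j$ blocks. Clusters with constant gaps are studied in general in~\cite{BKS}.

Suppose that the last entry of one cluster has $a$ entries below it and $a'$ above it, and that the first entry of another has $c$ below it and $c'$ above it. The number of ways to join the two clusters by identifying these entries is
\begin{equation}\label{eq:glue}
\binom{a+c}{a}\binom{a'+c'}{a'}.
\end{equation}

\begin{proposition}\label{prop:four}
If $m=4$ and $2\in O_\sigma$, then $\sigma$ is dominated.
\end{proposition}

\begin{proof}
Let $U=6.65$, so that $CU=7$, and put
$$g_k=C\,b_kU^k=7^k\sum p(\ell_1,\dots,\ell_{k-1})\,C^{\#\{i\,:\,\ell_i=3\}}.$$
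By Corollary~\ref{cor:crit}(b), it suffices to show that $g_k\le0.23$ for $k\ge2$. For each sequence of gaps, $1324$ has at most as many clusters as $2413$. So we need only consider the other three patterns, all of which end in $3$. Formula~\eqref{eq:glue} gives the following numbers of clusters.
$$\begin{array}{c|cccccc}
\text{gaps}&(2)&(3)&(2,2)&(2,3)&(3,2)&(3,3)\\\hline
2413&2&9&5&54&54&234\\
2143&1&9&1&15&15&234\\
1423&1&4&1&10&6&28
\end{array}$$
For instance, $54=4\cdot6+3\cdot10$ and $234=3\cdot18+6\cdot30$. Hence $g_1=7/24<0.292$, $g_2<0.229$ and $g_3<0.175$.

Cutting off the first block, as in Proposition~\ref{prop:alt}, gives $g_k\le Y_k+\sum_{j<k}X_jg_{k-j}$, with
$$Y_k=\frac{7^k\Cat_k}{(2k+2)!},\qquad X_1=\frac{14\,C}{27},\qquad X_2=\frac{49\,C}{192},\qquad X_j=\frac{3\,C\,7^j\Cat_j}{8\,(2j+1)!}\quad(j\ge3).$$
Indeed, $X_j/(7^jC)$ bounds the probability of a block with $j$ occurrences, given its last entry $\xi$:
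\begin{itemize}
\item For $j=1$, this probability is $\xi^2(1-\xi)/2\le2/27$.
\item For $j=2$, it is $\xi^2(1-\xi)^2/12\le1/192$ for $2413$. For the other two patterns it is at most $1/240$, by Lemma~\ref{lem:cond}.
\item For $j\ge3$, use Lemma~\ref{lem:cond}. For $2413$ the last entry has at least two entries on each side, and for the other two patterns $1\le\frac38\Cat_j$.
\end{itemize}
We have $X_{j+1}\le X_j/2$ for all $j$, and $X_{j+1}\le X_j/5$ for $j\ge4$. Therefore
$$\sum_jX_j\le0.546+0.269+0.135+\tfrac54\cdot0.037<1.$$
For $k\ge4$ we also have $Y_k\le X_k/3.9$. By induction,
$$g_k\le0.23+Y_k+0.062\,X_{k-1}-0.055\,X_{k-3}\le0.23+\Bigl(\frac1{31.2}+\frac{0.062}4-0.055\Bigr)X_{k-3}<0.23,$$
as required.
\end{proof}

\subsection{The pattern $132$}

\begin{proposition}\label{prop:three}
If $m=3$, then $\sigma$ is dominated.
\end{proposition}

\begin{proof}
By symmetry we may take $\sigma=132$. The first entry of a cluster is its minimum, so by~\eqref{eq:glue} there are $1\cdot3\cdots(2k-1)$ clusters with $k$ occurrences. Since $z\preceq3/2$,
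$$s_k=\frac{z^{2k+1}}{(2k+1)\,2^kk!}\preceq\theta_k\,e_{k+2},\qquad\text{where }\ \theta_k=\Bigl(\frac34\Bigr)^{k-1}\frac{(k+1)(k+2)}{2(2k+1)}.$$
The sequence $\theta_k$ decreases, with $\theta_2=0.9$ and $\theta_3<0.81$. By~\eqref{eq:H},
$$H_\iota\succeq\sum_{k\ge2}\Bigl(1-\frac{9(k-1)}{4(k+3)(k+4)}\Bigr)u^{k-2}e_{k+2}.$$
The factor in parentheses equals $0.925$ for $k=2$. It is at least $7/8$ for all $k$, because $(k+3)(k+4)-18(k-1)=(k-5)(k-6)\ge0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:dom}.

\section{The pattern $12\dots(m-2)m(m-1)$}\label{sec:low}

It remains to prove the first inequality in~\eqref{eq:main} and part~2 of Theorem~\ref{thm:main}. For monotone $\sigma$, both follow from Theorem~\ref{thm:dom} applied to $\tau$. The cluster numbers of a non-overlapping pattern of length $m$ depend only on its first and last entries \cite[Section~3.1]{EN12}. So $P_\sigma=P_\tau$ for the patterns excluded in part~2, and these include all non-monotone patterns of length $3$.

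We may therefore assume that $m\ge4$, and that $\sigma$ is neither monotone nor excluded in part~2. In this section $\preceq$ is relative to $P_\tau$, we set $C=1.1$, and $q(z)$ refers to $\sigma$. Note that $q(C)\le e^C-1-C<0.905$.

\begin{lemma}\label{lem:tau}
We have $z\preceq C$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:GJ} gives $P_\tau=1+zP_\tau+(u-1)G_1^\tau\ge zP_\tau-G_1^\tau$. If a sequence begins with an occurrence of $\tau$, all its other occurrences start at position $m$ or later. Given that the $m$th entry is $\xi$, the initial occurrence has probability
$$\frac{\xi^{m-2}(1-\xi)}{(m-2)!}\le\kappa:=\frac4{27\,(m-2)!}.$$
By Lemma~\ref{lem:G}, $G_1^\tau\le\kappa z^{m-1}P_\tau$. Since $\kappa C^{m-2}\le2.42/27<1/11$, Lemma~\ref{lem:abs} applies.
\end{proof}

\begin{proposition}\label{prop:K}
There is a constant $K>1+q(C)$ such that $s_k^\sigma\succeq K^{k-1}s_k^\tau$ for all $k\ge1$.
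\end{proposition}

\begin{proof}
Let $n_k=k(m-1)+1$, and let $\psi(n)=n\cdot n!/(n+m-1)!$, which decreases with $n$. The first entry of a cluster for $\tau$ is its minimum, so~\eqref{eq:glue} gives $s_{k+1}^\tau=\psi(n_k)z^{m-1}s_k^\tau$.

Consider a $k$-cluster for $\sigma$, of length $n\le n_k$. For $\ell\in O_\sigma$, let $N_\ell$ be the number of ways to extend it to a $(k+1)$-cluster by adding an occurrence on the left with gap $\ell$. We have $N_\ell\ge1$, since the $\ell$ new entries only have to be placed correctly relative to each other and to the $m-\ell$ shared ones. The extensions contribute to $s_{k+1}^\sigma$ the term $z^n/n!$ multiplied by
\begin{equation}\label{eq:Lam}
\sum_{\ell\in O_\sigma}\frac{N_\ell\,n!}{(n+\ell)!}\,z^\ell\succeq\Lambda\,\psi(n)\,z^{m-1},\qquad\text{where }\ \Lambda=\sum_{\ell\in O_\sigma}\frac{N_\ell\,(n+m-1)!}{n\,(n+\ell)!\,C^{m-1-\ell}}.
\end{equation}
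If $\Lambda\ge K$ for every cluster, the result follows by induction on $k$. We show this in the first three cases below, and modify the argument in the fourth. Suppose that the first entry of the cluster has $c$ entries below it and $c'$ above it. Then $(c+1)(c'+1)\ge n$, and by~\eqref{eq:glue},
$$N_{m-1}=\binom{c+\sigma_m-1}{c}\binom{c'+m-\sigma_m}{c'}.$$

\emph{Case 1: $O_\sigma$ contains some $\ell\le m-3$.} This $\ell$ contributes at least $(n+m-1)/C^2>2$ to $\Lambda$. Take $K=2$.

\emph{Case 2: $O_\sigma=\{m-1\}$.} By symmetry, assume that $\sigma_1<\sigma_m$ and $\sigma_1+\sigma_m\le m+1$. We cannot have $(\sigma_1,\sigma_m)=(1,m)$, since then $m-2\in O_\sigma$, and $(1,m-1)$ has been excluded. If $\sigma_m\le m-2$, then $c'\ge1$ and $N_{m-1}\ge(c+1)\binom{c'+2}2$. Otherwise $(\sigma_1,\sigma_m)=(2,m-1)$, so $c\ge1$ and $N_{m-1}\ge\binom{c+2}2(c'+1)$. Either way $N_{m-1}\ge3n/2$. Take $K=3/2$, noting that $q(C)\le C^3/6$.

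\emph{Case 3: $O_\sigma=\{m-2,m-1\}$ and $\{\sigma_1,\sigma_m\}\ne\{1,m\}$.} By reversal, assume that $1<\sigma_m<m$. Then $N_{m-1}\ge n$, and the gap $m-2$ contributes at least $1/C$ to $\Lambda$. Take $K=1+1/C>1.909$.

\emph{Case 4: $O_\sigma=\{m-2,m-1\}$ and $\{\sigma_1,\sigma_m\}=\{1,m\}$.} We keep only the clusters whose gaps all equal $m-2$. With $k$ occurrences, they have length $n=k(m-2)+2=n_k-(k-1)$. When $k$ increases by one, $z^n/n!$ is multiplied by
$$\frac{n!\,z^{m-2}}{(n+m-2)!}\succeq\frac{\psi(n_k)z^{m-1}}C\cdot\frac{n_k+m-1}{n_k}\prod_{i=1}^{m-2}\frac{n_k+i}{n+i}.$$
Since $n_k\le(k+1)(m-1)$ and $n+m-2\le(k+2)(m-2)$, Bernoulli's inequality gives
$$\frac{n_k+m-1}{n_k}\prod_{i=1}^{m-2}\frac{n_k+i}{n+i}\ge\Bigl(1+\frac1{k+1}\Bigr)\Bigl(1+\frac{k-1}{k+2}\Bigr)=\frac{2k+1}{k+1}\ge\frac32.$$
Hence $z^n/n!\succeq(3/(2C))^{k-1}s_k^\tau$. If $m\ge5$, then $q(C)\le C^3/6+C^4/24<0.29$, and we take $K=3/(2C)>1.36$. If $m=4$, then $\sigma$ is $1324$ or its reversal. There are then $\Cat_k\ge2^{k-1}$ such clusters, and we take $K=3/C$.
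\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:tau}, $q(z)\preceq q(C)$. So~\eqref{eq:G} gives
$$(1+q(C))\,G_k^\sigma\succeq G_k^\sigma+G_{k+1}^\sigma=s_k^\sigma P_\sigma+uG_{k+1}^\sigma.$$
Iterating from $k=2$ and using Proposition~\ref{prop:K}, we obtain
$$H_\sigma P_\sigma P_\tau\ge\sum_{k\ge2}\Bigl(\frac K{1+q(C)}\Bigr)^{k-1}u^{k-2}s_k^\tau\,P_\sigma P_\tau.$$
By~\eqref{eq:Gup} for $\tau$, we have $H_\tau P_\sigma P_\tau\le\sum_{k\ge2}u^{k-2}s_k^\tau P_\sigma P_\tau$. Subtracting,
$$(H_\sigma-H_\tau)P_\sigma P_\tau\ge\Bigl(\frac K{1+q(C)}-1\Bigr)\frac{m\,z^{2m-1}}{(2m-1)!}\,P_\sigma P_\tau.$$
Lemma~\ref{lem:red} completes the proof.
\end{proof}

\section{Open problems}\label{sec:open}

Elizalde~\cite{Eli} also showed that $134\dots m2$ is asymptotically the most avoided non-overlapping pattern. The method of Section~\ref{sec:low} needs an exponential gap between the cluster numbers of the two patterns being compared, and we have not settled the corresponding question.

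\begin{question}
Is $134\dots m2$ the largest non-overlapping pattern of length $m$ in the sense of~\eqref{eq:main}?
\end{question}

By Theorem~\ref{thm:main}, for every $n$ there are injections from the $\tau$-avoiding permutations in $\S_n$ to the $\sigma$-avoiding ones, and from these to the $\iota$-avoiding ones. Our proof does not describe them. More generally, we have shown that the series $(P_\iota-P_\sigma)/(u-1)^2$ and $(P_\sigma-P_\tau)/(u-1)^2$ are exponential generating functions of nonnegative integers.

\begin{question}
Do these integers count natural combinatorial objects?
\end{question}

\end{document}
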